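\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ic}{{\mathrm i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Trigonometric Polynomials with Stationary Coefficients]{Zeros of Real Random Trigonometric Polynomials \\ with Stationary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(N_n\) be the number of zeros in one period of
\[
T_n(t)=\sum_{k=0}^{n-1}\big(\xi_k\cos kt+\eta_k\sin kt\big),
\]
where the coefficients are Gaussian. Pirhadi conjectured that no dependence between the coefficients can bring \(\E(N_n)/n\) asymptotically below \(2/\sqrt3\), its limit in the i.i.d.\ case. We disprove this conjecture using stationary sequences with smooth spectral densities. Every number in \([1.111,2/\sqrt3]\) occurs as the limit, both for cosine polynomials and for full trigonometric polynomials, and there are counterexamples arbitrarily close to white noise. They come from a limit formula in which a Christoffel--Darboux identity expresses the density of zeros in a spectral gap through a Carath\'eodory function. We also show that \(\E(N_n)\geq n-1\) for any two independent stationary sequences, and that the conjectured bound holds for a large class of spectral measures when the two sequences have the same law.
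\end{abstract}

\subjclass[2020]{Primary: 30C15; Secondary: 42A05, 60G10, 60G15}

\maketitle

\section{Introduction and Main Results}

The study of real zeros of random trigonometric polynomials
\begin{equation}
\label{Tn}
T_n(t)=\sum_{k=0}^{n-1}\big(\xi_k\cos kt+\eta_k\sin kt\big)
\end{equation}
goes back to Dunnage \cite{Dun66}. For cosine polynomials (\(\eta_k=0\)) with i.i.d.\ standard Gaussian coefficients, he proved that the number \(N_n\) of zeros in a period satisfies
\begin{equation}
\label{Dunnage}
\frac1n\E(N_n)\to\frac2{\sqrt3}=1.1547\ldots \quad\text{as}\quad n\to\infty.
\end{equation}
The same is true when all the \(\xi_k\) and \(\eta_k\) are i.i.d.\ standard Gaussians.

Relation \eqref{Dunnage} survives many kinds of dependence. It was verified for constant and for geometric correlations in \cite{Sam78,RS84}. Angst, Dalmao and Poly \cite{ADP19} proved it when \(\{\xi_k\}\) and \(\{\eta_k\}\) are independent copies of a stationary Gaussian sequence whose spectral density \(w\) is continuous and bounded away from zero; for non-Gaussian coefficients see \cite{ANP24}. In the same Gaussian model, Angst, Pautrel and Poly \cite{APP22} weakened the hypothesis to \(\log w\in L^{1+\epsilon}\). For sufficiently regular densities that are allowed to vanish, they found that
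\begin{equation}
\label{APP}
\frac1n\E(N_n)\to\frac{|\{w>0\}|}{\pi\sqrt3}+\frac{|\{w=0\}|}{\pi\sqrt2},
\end{equation}
where \(|\cdot|\) is the arclength. For a spectral measure with two atoms, Pautrel \cite{Pau20} obtained limit points that fill \([\sqrt2,2]\). Pirhadi \cite{Pir20,Pir21,Pir22} treated coefficients that form equal, palindromic or periodic blocks. In none of these models does dependence reduce the number of zeros. Pirhadi conjectured in \cite{Pir20} that it never does, that is, that
\begin{equation}
\label{conjecture}
\liminf_{n\to\infty}\frac1n\E(N_n)\geq\frac2{\sqrt3}
\end{equation}
for trigonometric polynomials with dependent Gaussian coefficients. The conjecture is discussed further in \cite{Pir22} and \cite[Remark~1.3]{APP22}. We show that it fails already for stationary coefficients with rapidly decaying correlations.

Our limit formula has a parallel in the work of Yattselev and Yeager \cite{YY19} on random combinations of orthonormal polynomials on the unit circle. They used the Christoffel--Darboux formula to reduce the intensity of the real zeros to
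\begin{equation}
\label{YY}
\frac1\pi\frac{\sqrt{1-h_n^2(x)}}{|1-x^2|},\qquad h_n(z)=\frac{1-z^2}2\,\frac{F_n'(z)}{F_n(z)},
\end{equation}
where \(F_n\) is a Carath\'eodory function. Stationary coefficients admit a similar reduction. It turns out that the zeros of \(T_n\) are governed by a function of the same form, now evaluated on the unit circle \(\T\) in the gaps of the spectrum.

From now on, \(\{\xi_k\}_{k\in\Z}\) and \(\{\eta_k\}_{k\in\Z}\) are independent real centered stationary Gaussian sequences. Their spectral measures \(\mu_\xi\) and \(\mu_\eta\) are the conjugate-symmetric measures on \(\T\) for which
\[
\E(\xi_j\xi_k)=\int\zeta^{j-k}\dd\mu_\xi(\zeta),\qquad \E(\eta_j\eta_k)=\int\zeta^{j-k}\dd\mu_\eta(\zeta).
\]
We assume that \(\mu_\xi\neq0\). The choice \(\mu_\eta=0\) gives cosine polynomials. Zeros may be counted with or without multiplicity, and we identify \(z=e^{\ic t}\in\T\) with \(t\in(-\pi,\pi]\). Put
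\[
\mu:=\mu_\xi+\mu_\eta,\qquad \nu:=\mu_\xi-\mu_\eta,
\]
let \(w\) be the density of the absolutely continuous part of \(\mu\) with respect to \(\dd t/2\pi\), and set
\[
\Sigma:=\{w>0\},\qquad \Gamma:=\left\{z\in\T:\ \int\frac{\dd\mu(\zeta)}{|\zeta-z|^2}<\infty\right\}.
\]
The intersection of these sets has zero length. Our hypothesis on the spectrum is that
\begin{equation}
\label{A}
|\Sigma|+|\Gamma|=2\pi.
\end{equation}
It holds whenever \(w>0\) almost everywhere on the support of \(\mu\), regardless of the singular part. In particular, it holds when the support has zero length. It also holds under the assumptions made in \cite{ADP19,Pau20} and in \cite[Theorems~1.1--1.3]{APP22}.

Let \(c_k:=\xi_k-\ic\eta_k\) and \(B_n(z):=\sum_{k\geq0}c_{n+k}z^k\), \(|z|<1\). At the points of \(\Gamma\) these series have radial limits in the mean square, which we denote by the same symbol.

\begin{theorem}
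\label{thm:formula}
If \eqref{A} holds, then, as \(n\to\infty\),
\begin{equation}
\label{formula}
\frac1n\E(N_n)=\frac{|\Sigma|}{\pi\sqrt3}+\frac1\pi\int_\Gamma\Pb\Big(\big|\re B_0(e^{\ic t})\big|<\big|B_n(e^{\ic t})\big|\Big)\dd t+o(1).
\end{equation}
\end{theorem}

To evaluate the probability in \eqref{formula}, define
\[
F(z):=\int\frac{\zeta+z}{\zeta-z}\dd\mu(\zeta),\qquad G(z):=\int\frac{\zeta+z}{\zeta-z}\dd\nu(\zeta).
\]
The integrals representing \(F\), \(F'\) and \(G\) converge absolutely on \(\Gamma\). On \(\Gamma\setminus\{\pm1\}\) let
\begin{equation}
\label{h}
h(z):=\frac{1-z^2}2\,\frac{F'(z)}{G(z)},\qquad \kappa(t):=-\frac1{h(e^{\ic t})},
\end{equation}
with \(\kappa=0\) where \(G=0\). For cosine polynomials \(G=F\), and \(h\) has exactly the form that appears in \eqref{YY}.

\begin{theorem}
\label{thm:h}
The function \(\kappa\) takes values in \([-1,1]\). If \eqref{A} holds and the correlations of both sequences tend to zero, then
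\begin{equation}
\label{limit}
\lim_{n\to\infty}\frac1n\E(N_n)=\frac{|\Sigma|}{\pi\sqrt3}+\frac1\pi\int_\Gamma\Pi\big(\kappa(t),t\big)\dd t,
\end{equation}
where
\begin{equation}
\label{Pi}
\Pi(\kappa,t):=\frac1{2\pi}\int_0^{2\pi}\sqrt{\frac{1+\kappa\cos x}{2+\kappa\cos t+\kappa\cos x}}\,\dd x.
\end{equation}
\end{theorem}

When the two sequences have the same law, \(G\) vanishes. Since \(\Pi(0,t)=1/\sqrt2\), we recover \eqref{APP}. At the other extreme, we shall see that
\begin{equation}
\label{Pi1}
\Pi(1,t)=\frac12+\frac2\pi\arctan\Big(\tan^2\frac t4\Big),\qquad |t|\leq\pi,
\end{equation}
which is smaller than \(1/\sqrt3\) for \(t\) near \(0\). Thus a gap on which \(h\) stays close to \(-1\) can carry fewer zeros than it would for independent coefficients. This leads to our main result.

\begin{theorem}
\label{thm:counter}
Conjecture \eqref{conjecture} is false. More precisely, the following statements hold both for cosine polynomials and for polynomials \eqref{Tn} with two independent sequences of coefficients. Each sequence is stationary Gaussian, with unit variance and a \(C^\infty\) spectral density.
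\begin{itemize}
\item[(i)] For every \(\ell\in[1.111,2/\sqrt3]\), the sequences can be chosen so that \(\E(N_n)/n\to\ell\).
\item[(ii)] For every \(\epsilon>0\), they can be chosen so that their spectral densities lie within \(\epsilon\) of the constant \(1\) in \(L^2(\T)\), while \(\lim_{n\to\infty}\E(N_n)/n<2/\sqrt3\).
\end{itemize}
\end{theorem}

The examples are explicit. For instance, a cosine polynomial has fewer than \(1.111\,n\) zeros on average, for all large \(n\), if its spectral density vanishes for \(|s|\leq\frac43\) and is proportional to
\[
\exp\left(-\frac m{\cos\frac43-\cos s}\right)\quad\text{for}\quad\tfrac43<|s|\leq\pi,
\]
with \(m\) sufficiently large. Stationarity does, however, limit the possible loss.

\begin{proposition}
\label{prop:lower}
For arbitrary \(\mu_\xi\neq0\) and \(\mu_\eta\), we have \(\E(N_n)\geq n-1\) for every \(n\). Under the hypotheses of Theorem~\ref{thm:h}, the limit in \eqref{limit} exceeds \(1.06\).
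\end{proposition}

The counterexamples use sequences \(\{\xi_k\}\) and \(\{\eta_k\}\) with different laws. Within the class \eqref{A} this cannot be avoided.

\begin{theorem}
\label{thm:copies}
If \(\mu_\xi=\mu_\eta\) and \eqref{A} holds, then
\[
\liminf_{n\to\infty}\frac1n\E(N_n)\geq\frac{|\Sigma|}{\pi\sqrt3}+\frac{|\Gamma|}{\pi\sqrt2}\geq\frac2{\sqrt3}.
\]
\end{theorem}

We do not know whether \eqref{conjecture} holds in the special case \(\mu_\xi=\mu_\eta\) when \eqref{A} is dropped. In that generality we prove only its mean-square analogue. Denote by \(\rho_n\) the intensity function of the real zeros of \(T_n\).

\begin{proposition}
\label{prop:square}
Let \(\mu_\xi=\mu_\eta\) have infinite support, and let \(n\geq2\). Then
\[
\frac1{2\pi}\int_{-\pi}^\pi\rho_n^2(t)\dd t\geq\frac{(n-1)(2n-1)}{6\pi^2},
\]
with equality if and only if \(\xi_0,\ldots,\xi_{n-1}\) are independent.
\end{proposition}

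\section{Proof of Theorem~\ref{thm:formula}}

We count the zeros by averaging over windows of length of order \(1/n\), a device used in \cite{AP21,APP22}. We bound the numbers of real and of non-real zeros from below separately, so that no uniform integrability is needed. The symbol \(\lesssim\) denotes an inequality up to a constant that does not depend on \(n\) or \(\zeta\).

\subsection{A Christoffel--Darboux Formula}

We have
\[
\E(c_j\overline{c_k})=\int\zeta^{j-k}\dd\mu,\qquad \E(c_jc_k)=\int\zeta^{j-k}\dd\nu.
\]
Hence \(\zeta^k\mapsto c_k\) extends to a linear isometry \(I\) from \(L^2(\mu)\) into a space of complex random variables whose real and imaginary parts are jointly Gaussian. As \(|\nu|\leq\mu\), it satisfies
\begin{equation}
\label{iso}
\E\big(I(p)\overline{I(q)}\big)=\int p\overline q\,\dd\mu,\qquad \E\big(I(p)I(q)\big)=\int p(\zeta)q(\overline\zeta)\dd\nu(\zeta).
\end{equation}
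In these terms \(B_n(z)=I\big(\zeta^n/(1-z\zeta)\big)\). By dominated convergence this remains true on \(\Gamma\). Moreover,
\[
T_n(t)=\re P_n(e^{\ic t}),\qquad P_n(z):=\sum_{k=0}^{n-1}c_kz^k=B_0(z)-z^nB_n(z).
\]
Integrating the identity
\[
\frac{2(1-zu)}{(1-z\zeta)(1-u\overline\zeta)}=\frac{1+z\zeta}{1-z\zeta}+\frac{1+u\overline\zeta}{1-u\overline\zeta},\qquad\zeta\in\T,
\]
against the symmetric measures \(\mu\) and \(\nu\), we obtain for \(|z|,|u|<1\) that
\begin{equation}
\label{CD}
\E\big(B_n(z)\overline{B_n(u)}\big)=\frac{F(z)+\overline{F(u)}}{2(1-z\overline u)},\qquad \E\big(B_n(z)B_n(u)\big)=\frac{G(z)+G(u)}{2(1-zu)}.
\end{equation}
The first of these kernels is classical. If \(F=F(0)(1+b)/(1-b)\), it equals \((1-b(z)\overline{b(u)})/(1-z\overline u)\) times a factor of rank one, which is the form of the Christoffel--Darboux kernel used in \cite{YY19}.

Let \(z=e^{\ic t}\in\Gamma\setminus\{\pm1\}\). Then \eqref{iso} and \eqref{CD} give
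\begin{equation}
\label{variances}
\begin{aligned}
\sigma^2:=\E|B_n(z)|^2&=\int\frac{\dd\mu(\zeta)}{|\zeta-z|^2}=-\frac{zF'(z)}2,\\
\E\big(B_n(z)^2\big)&=\overline z\int\frac{\dd\nu(e^{\ic s})}{2(\cos t-\cos s)}=\frac{G(z)}{1-z^2}.
\end{aligned}
\end{equation}
Comparing with \eqref{h}, we find that \(\E(B_n(z)^2)=\kappa(t)\overline z\sigma^2\) and
\begin{equation}
\label{kappa}
\kappa(t)=\int\frac{\dd\nu(e^{\ic s})}{2(\cos t-\cos s)}\bigg/\int\frac{\dd\mu(e^{\ic s})}{|e^{\ic t}-e^{\ic s}|^2}.
\end{equation}
So \(\kappa\) is real, and \(|\kappa|\leq1\) because \(|\E(B_n^2)|\leq\E|B_n|^2\). Consequently,
\begin{equation}
\label{reim}
\E(\re B_n)^2=\sigma^2\frac{1+\kappa\cos t}2>0,\qquad \E(\im B_n)^2=\sigma^2\frac{1-\kappa\cos t}2>0,
\end{equation}
and the covariance matrix of \((\re B_n,\im B_n)\) has eigenvalues \(\sigma^2(1\pm\kappa)/2\).

\subsection{Local Limits}

Let \(\mathcal E\) be the space of entire functions that are real on \(\R\), with the topology of locally uniform convergence. Fix \(z=e^{\ic t}\neq\pm1\) and consider the random element
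\[
f_{n,t}(x):=T_n(t+x/n)=\tfrac12\Big(I(D_{n,x})+\overline{I(D_{n,\overline x})}\Big)
\]
of \(\mathcal E\), where
\[
D_{n,x}(\zeta):=\sum_{k=0}^{n-1}(z\zeta)^ke^{\ic kx/n}=\frac{1-e^{\ic x}(z\zeta)^n}{1-e^{\ic x/n}z\zeta}.
\]
Uniformly for \(x\) in a compact subset of the plane,
\begin{equation}
\label{D}
|D_{n,x}(\zeta)|\lesssim d_n(\zeta):=\min\big\{n,|1-z\zeta|^{-1}\big\}.
\end{equation}
This follows from the sum when \(n|1-z\zeta|\) is below a large constant, and from the quotient otherwise.

A sequence of random elements of \(\mathcal E\) with locally bounded second moments is tight, by the sub-mean value inequality and Montel's theorem. Its limit laws are determined by their finite-dimensional distributions on \(\R\). We apply this in two cases.

\emph{Points of \(\Sigma\).} For almost every \(z\in\Sigma\), the total variation of \(\mu-w(z)\dd s/2\pi\) on the arc of length \(r\) centered at \(\overline z\) equals \(r\varepsilon(r)\), where \(\varepsilon\) is bounded and \(\varepsilon(r)\to0\) as \(r\to0\); see \cite[Chapter~III, \S8]{Zyg}. Splitting the circle dyadically around \(\overline z\) shows that the integral of \(d_n^2/n\) against this variation is \(\lesssim\sum_{j\geq0}2^{-j}\varepsilon(2^j/n)\), which tends to zero. Therefore \(\int d_n^2\dd\mu\lesssim n\), and for real \(x,y\)
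\[
\frac1n\int D_{n,x}\overline{D_{n,y}}\,\dd\mu=\frac{w(z)}n\sum_{k=0}^{n-1}e^{\ic k(x-y)/n}+o(1)\to w(z)\int_0^1e^{\ic(x-y)u}\dd u.
\]
Next, \(|1-z\zeta|+|1-z\overline\zeta|\geq|z-\overline z|>0\), so that \(d_n(\zeta)d_n(\overline\zeta)\lesssim d_n(\zeta)+d_n(\overline\zeta)\). The Cauchy--Schwarz inequality then yields
\[
\frac1n\left|\int D_{n,x}(\zeta)D_{n,y}(\overline\zeta)\dd\nu\right|\lesssim\frac1n\int d_n\dd\mu\lesssim n^{-1/2}.
\]
By \eqref{iso}, the functions \((nw(z)/2)^{-1/2}f_{n,t}\) converge in law in \(\mathcal E\) to the stationary Gaussian entire function \(S\) with covariance \(\sin(x-y)/(x-y)\).

\emph{Points of \(\Gamma\).} If \(z\in\Gamma\), then \eqref{D} and dominated convergence show that
\[
\int\left|D_{n,x}(\zeta)-\frac{1-e^{\ic x}(z\zeta)^n}{1-z\zeta}\right|^2\dd\mu(\zeta)\to0
\]
locally uniformly in \(x\). That is, \(I(D_{n,x})-\big(B_0(z)-e^{\ic x}z^nB_n(z)\big)\to0\) in the mean square. By \eqref{variances}, every sequence of indices has a subsequence along which \((B_0(z),z^nB_n(z))\) converges in law to a Gaussian pair \((B,A)\). Along it, \(f_{n,t}\) converges in law in \(\mathcal E\) to
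\begin{equation}
\label{gaplimit}
f(x)=\re B-|A|\cos(x+\arg A).
\end{equation}
Here \(\E|A|^2=\sigma^2>0\), so \(A\neq0\) almost surely. The quantity \(|A|^2-(\re B)^2\) is a quadratic form in independent Gaussian variables, and its mean is positive by \eqref{reim}. Hence
\begin{equation}
\label{tie}
\Pb\big(|\re B|=|A|\big)=0.
\end{equation}

\subsection{Counting the Zeros}

Let \(\chi(x):=\max\{0,1-|x|/2\pi\}\). Then \(\sum_{j\in\Z}\chi(x+2\pi j)=1\) and \(\int\chi=2\pi\). For a nonzero \(f\in\mathcal E\), put
\[
R(f):=\sum_{\text{simple real zeros }x}\chi(x),\qquad C(f):=\sum_{\text{non-real zeros }x}\chi(\re x),
\]
where multiplicities are counted in the second sum, and put \(R(0)=C(0)=0\). Both functionals are lower semicontinuous on \(\mathcal E\). This follows from Hurwitz's theorem and the fact that a simple real zero stays real under a small real perturbation.

Define \(p_n(t):=1/\sqrt3\) on \(\Sigma\), and let \(p_n(t)\) be the probability in \eqref{formula} on \(\Gamma\setminus\Sigma\). We claim that for almost every \(t\)
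\begin{equation}
\label{claim}
\liminf_{n\to\infty}\big(\E R(f_{n,t})-2p_n(t)\big)\geq0,\qquad \liminf_{n\to\infty}\big(\E C(f_{n,t})-2+2p_n(t)\big)\geq0.
\end{equation}

Consider \(\Gamma\) first. Choose a subsequence that realizes the lower limit in question and along which \(f_{n,t}\) converges to \eqref{gaplimit}. By \eqref{tie}, \(p_n(t)\to\Pb(|\re B|<|A|)\) along it. The function \eqref{gaplimit} has two zeros in each period strip. They are real and simple if \(|\re B|<|A|\), and non-real if \(|\re B|>|A|\). Thus \(\E R(f)=2\lim p_n(t)\) and \(\E C(f)=2-2\lim p_n(t)\). Lower semicontinuity now gives \eqref{claim}.

On \(\Sigma\) it suffices, for the same reason, to check that \(\E R(S)=2/\sqrt3\) and \(\E C(S)=2-2/\sqrt3\). The real zeros of \(S\) are almost surely simple, and their intensity is \(1/(\pi\sqrt3)\) by Rice's formula \cite[Chapter~3]{AW09}. This gives the first equality.

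For the second we argue as in \cite{EK95}. The function \(\lambda(y):=\E\log|S(x+\ic y)|\) does not depend on \(x\). It differs from
\[
\tfrac12\log\E|S(\ic y)|^2=\tfrac12\log\frac{\sinh2y}{2y}
\]
by a bounded amount. Indeed, the upper bound is Jensen's inequality, and for the lower bound one notes that either the real or the imaginary part of \(S(\ic y)\) carries at least half of the variance. Hence \(\lambda(y)/|y|\to1\) as \(|y|\to\infty\). The mean counting measure of all the zeros of \(S\) is \(\frac1{2\pi}\Delta\lambda=\frac1{2\pi}\dd x\,\dd\lambda'(y)\). So \(\lambda\) is convex and \(\dd\lambda'\) has total mass \(2\). Therefore \(\E R(S)+\E C(S)=2\), and \eqref{claim} is proved.

Finally, let \(N_n^*\) be the number of simple real zeros of \(T_n\) in a period, and let \(M_n\) be the number of its non-real zeros in a period strip. Almost surely \(T_n\not\equiv0\), and so
\begin{equation}
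\label{sandwich}
N_n^*\leq N_n\leq 2n-M_n.
\end{equation}
Since \(\int\chi(nx)\dd x=2\pi/n\), periodicity gives
\[
\frac{N_n^*}n=\frac1{2\pi}\int_{-\pi}^\pi R(f_{n,t})\dd t,\qquad \frac{M_n}n=\frac1{2\pi}\int_{-\pi}^\pi C(f_{n,t})\dd t.
\]
The expressions under the lower limits in \eqref{claim} are bounded below by \(-2\). Thus Fatou's lemma yields
\[
\frac1n\E(N_n^*)\geq\frac1\pi\int_{-\pi}^\pi p_n\,\dd t-o(1),\qquad \frac1n\E(M_n)\geq2-\frac1\pi\int_{-\pi}^\pi p_n\,\dd t-o(1).
\]
Together with \eqref{sandwich}, these inequalities prove \eqref{formula}.

\section{Proof of Theorems~\ref{thm:h} and~\ref{thm:counter}}

\subsection{Proof of Theorem~\ref{thm:h}}

The range of \(\kappa\) was found after \eqref{kappa}. Suppose that the Fourier coefficients of \(\mu_\xi\) and \(\mu_\eta\) tend to zero. Approximation by trigonometric polynomials shows that \(\int\zeta^n\phi\,\dd\mu_\xi\to0\) and \(\int\zeta^n\phi\,\dd\mu_\eta\to0\) for every \(\phi\in L^1(\mu)\). By \eqref{iso}, both \(\E(B_n\overline{B_0})\) and \(\E(B_nB_0)\) then tend to zero at each \(z\in\Gamma\setminus\{\pm1\}\). So \((B_0,B_n)\) converges in law to a pair of independent copies of \(B_0\).

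In view of \eqref{reim} and the eigenvalues listed after it, the probability in \eqref{formula} converges to
\begin{equation}
\label{three}
\Pb\left(\frac{1+\kappa\cos t}2Z_0^2<\frac{1+\kappa}2Z_1^2+\frac{1-\kappa}2Z_2^2\right),
\end{equation}
where \(Z_0,Z_1,Z_2\) are independent standard Gaussians. Write \(Z_1+\ic Z_2=\varrho e^{\ic x/2}\). The right-hand side of the inequality in \eqref{three} becomes \(\varrho^2(1+\kappa\cos x)/2\), where \(x\) is uniform modulo \(2\pi\) and independent of \(\varrho\). For \(q>0\),
\[
\Pb\big(Z_0^2<q\varrho^2\big)=\E\big(e^{-Z_0^2/2q}\big)=\sqrt{\frac q{1+q}}.
\]
Taking \(q=(1+\kappa\cos x)/(1+\kappa\cos t)\) and averaging over \(x\), we see that \eqref{three} equals \(\Pi(\kappa,t)\). Now \eqref{limit} follows from \eqref{formula} by dominated convergence.

For \(\kappa=1\) and \(|t|<\pi\), the ratio \(Z_0/Z_1\) being a Cauchy variable, we get
\[
\Pi(1,t)=\Pb\big(|Z_0|\cos(t/2)<|Z_1|\big)=\frac2\pi\arctan\frac1{\cos(t/2)}.
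\]
This is \eqref{Pi1}, because \((1-\cos\frac t2)/(1+\cos\frac t2)=\tan^2\frac t4\). Note also that \(\Pi\) is continuous on \([-1,1]\times[-\pi,\pi]\), since the integrand in \eqref{Pi} is bounded by \(1\).

Some authors sum from \(k=1\) in \eqref{Tn}. In law, this replaces \(P_n\) by \(zP_n\), and \(B_0\) in \eqref{formula} by \(zB_0\). As \(\E\big((zB_0)^2\big)=\kappa z\sigma^2\), relations \eqref{reim} are unchanged, and so is \eqref{limit}.

\subsection{Proof of Theorem~\ref{thm:counter}(i)}

For \(0\leq\theta\leq4/3\) and \(m\geq1\), let \(w_{\theta,m}\) be the probability density on \(\T\) that vanishes for \(|s|\leq\theta\) and is proportional to
\[
\exp\left(-\frac m{\cos\theta-\cos s}\right)\quad\text{for}\quad\theta<|s|\leq\pi.
\]
It is even and of class \(C^\infty\). We take it as the density of \(\mu_\xi\). For cosine polynomials we put \(\mu_\eta=0\). For full trigonometric polynomials we let \(\mu_\eta\) have an even \(C^\infty\) probability density that is positive exactly on \((-1/m,1/m)\). In both cases Theorem~\ref{thm:h} applies. Denote the limit \eqref{limit} by \(L(\theta,m)\).

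Fix \(\theta=4/3\) and let \(m\to\infty\). Then \(\mu_\xi\) converges weakly to the unit mass at \(-1\), and \(\mu_\eta\), when it is present, converges to the unit mass at \(1\). For \(0<|t|<4/3\) the supports eventually stay away from \(e^{\pm\ic t}\). Since
\[
\frac1{2(\cos t+1)}=\frac1{|e^{\ic t}+1|^2},\qquad-\frac1{2(\cos t-1)}=\frac1{|e^{\ic t}-1|^2},
\]
formula \eqref{kappa} shows that \(\kappa(t)\to1\) in both cases. By dominated convergence, \eqref{Pi1}, and the inequality \(\arctan v\leq v\),
\begin{align*}
\lim_{m\to\infty}L\left(\tfrac43,m\right)&=\frac2{\sqrt3}-\frac2\pi\int_0^{4/3}\left(\frac1{\sqrt3}-\Pi(1,t)\right)\dd t\\
&\leq\frac2{\sqrt3}-\frac2\pi\left[\frac43\left(\frac1{\sqrt3}-\frac12\right)-\frac2\pi\left(4\tan\frac13-\frac43\right)\right].
\end{align*}
As \(\tan\frac13<0.3463\), the bracket exceeds \(0.1031-0.0331=0.07\). Hence the limit is less than \(1.1548-0.0445<1.111\).

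Fix \(m\) such that \(L(4/3,m)<1.111\). By \eqref{kappa} and dominated convergence, \(L(\theta,m)\) is continuous in \(\theta\). Moreover, \(L(0,m)=2/\sqrt3\), since \(w_{0,m}>0\) almost everywhere. Thus every \(\ell\in[1.111,2/\sqrt3]\) is attained.

\subsection{Proof of Theorem~\ref{thm:counter}(ii)}

Let \(\phi:\R\to[0,1]\) be even and smooth, equal to \(0\) on \([-1,1]\) and to \(1\) outside \([-2,2]\). For small \(\delta>0\), let \(u_\delta\) be the probability density on \(\T\) proportional to \(\phi(s/\delta)\). As \(\delta\to0\),
\[
\|u_\delta-1\|_2\to0,\qquad J_\delta:=\int_{-\pi}^\pi\frac{u_\delta(s)}{|1-e^{\ic s}|^2}\dd s\to\infty.
\]
Start with the densities \(u_\delta\) for \(\mu_\xi\) and \(u_{\delta'}\) for \(\mu_\eta\), where \(\delta<\delta'\) and both densities are within \(\epsilon/2\) of \(1\). In the cosine case take \(\mu_\eta=0\) and put \(J_{\delta'}=0\).

The right-hand side of \eqref{kappa}, which we denote by \(\kappa_0(t)\), is continuous on \((-\delta,\delta)\), and
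\[
\kappa_0(0)=\frac{J_\delta-J_{\delta'}}{J_\delta+J_{\delta'}}.
\]
Keeping \(\delta'\) fixed and decreasing \(\delta\), we can make this number as close to \(1\) as we wish. Since \(\Pi(1,0)=1/2\), we can therefore choose \(\delta\), and then \(\theta\in(0,\delta)\), so that \(\Pi(\kappa_0(t),t)<0.55\) for \(|t|\leq\theta\).

Now replace the density of \(\mu_\xi\) by \((1-\gamma)u_\delta+\gamma w_{\theta,1}\), where \(0<\gamma<1\). Then \(\Sigma=\{|t|>\theta\}\) and \(\Gamma\supseteq(-\theta,\theta)\). As \(\gamma\to0\), the new function \(\kappa\) tends to \(\kappa_0\) pointwise on \((-\theta,\theta)\), and the limit \eqref{limit} tends to a number not exceeding
\[
\frac2{\sqrt3}-\frac{2\theta}\pi\left(\frac1{\sqrt3}-0.55\right)<\frac2{\sqrt3}.
\]
Any sufficiently small \(\gamma\) gives the required example.

\section{Proof of Proposition~\ref{prop:lower}}

Almost surely \(c_0c_{n-1}\neq0\). Let \(m_-\), \(m_0\) and \(m_+\) be the numbers of zeros of \(P_n\) inside, on and outside \(\T\). We can write \(P_n(e^{\ic t})=\tau(t)e^{\ic\vartheta(t)}\), where \(\tau\) and \(\vartheta\) are real and continuous and \(\vartheta\) increases by \(\pi(2m_-+m_0)\) over a period. Hence \(T_n=\tau\cos\vartheta\) has at least \(2m_-+m_0\) distinct zeros in a period.

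Real stationary Gaussian sequences are reversible, so \(z^{n-1}P_n(1/z)\) has the same law as \(P_n(z)\). Therefore \(\E(m_-)=\E(m_+)\), and
\[
\E(N_n)\geq\E(m_-+m_0+m_+)=n-1.
\]

For the second statement we return to \eqref{three}. The function \(q\mapsto\Pb(Z_0^2<q)\) is concave, because \(Z_0^2\) has a decreasing density. Thus \eqref{three} does not increase when the convex combination of \(Z_1^2\) and \(Z_2^2\) is replaced by \(Z_1^2\). Nor does it increase when \(\kappa\cos t\) is replaced by \(|\cos t|\). Let \(t'\) be the distance from \(t\) to \(\pi\Z\). By \eqref{Pi1},
\[
\Pi(\kappa,t)\geq\Pi(1,t')\geq\frac12+\frac{t'^2}{8\pi},
\]
where we used that \(\tan(u^2)\leq u\tan u\leq\tan^2u\) for \(0\leq u\leq1\). Put \(\gamma:=1/\sqrt3-1/2\). The limit in \eqref{limit} is then at least
\[
\frac2{\sqrt3}-\frac4\pi\int_0^{\sqrt{8\pi\gamma}}\left(\gamma-\frac{t^2}{8\pi}\right)\dd t=\frac2{\sqrt3}-\frac{8\gamma\sqrt{8\pi\gamma}}{3\pi}>1.1547-0.092>1.06.
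\]

\section{Proof of Theorem~\ref{thm:copies} and Proposition~\ref{prop:square}}

\subsection{Proof of Theorem~\ref{thm:copies}}

By Theorem~\ref{thm:formula}, it is enough to show that the probability \(p\) in \eqref{formula} is at least \(1/\sqrt2\) at every \(z\in\Gamma\setminus\{\pm1\}\). Since \(\nu=0\), all the moments \(\E(B_jB_k)\) vanish. After rescaling, and after multiplying \(B_n\) by a unimodular constant, we may assume that
\[
\E|B_0|^2=\E|B_n|^2=1,\qquad r:=\E\big(B_n\overline{B_0}\big)\in[0,1].
\]
If \(r=1\), then \(B_n=B_0\) and \(p=1\). Otherwise, consider \(f(x)=\re(B_0-e^{\ic x}B_n)\), which has \(2p\) zeros per period on average. We have
\[
\E(f^2)=1-r\cos x,\qquad\E(ff')=\tfrac r2\sin x,\qquad\E(f'^2)=\tfrac12,
\]
and Rice's formula gives
\[
2p=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\frac{1-r^2}{(1-r\cos x)^2}}\,\dd x.
\]
The function \(\sqrt{1-r^2}/(1-r\cos x)\) has mean value \(1\), and \(v\mapsto\sqrt{1+v^2}\) is convex. Hence \(2p\geq\sqrt2\) by Jensen's inequality.

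\subsection{Proof of Proposition~\ref{prop:square}}

Write \(r_l:=\E(\xi_0\xi_l)\), and let \(\langle\cdot\rangle\) denote the mean value over a period. The variance
\[
K(t):=\E\big(T_n^2(t)\big)=\sum_{|l|<n}(n-|l|)r_le^{\ic lt}
\]
is strictly positive, because \(\mu\) has infinite support. Put \(s_n:=(n-1)(2n-1)/6\). For \(0\leq j,k<n\),
\[
\sum_{j-k=l}jk=(n-|l|)\left(s_n-\frac{n|l|}6-\frac{l^2}6\right).
\]
Therefore \(\E(T_n'^2)=s_nK-\frac n6\Lambda K+\frac16K''\), where \(\Lambda e^{\ic lt}:=|l|e^{\ic lt}\). Rice's formula and the identity \(\langle K''/K\rangle=\langle(K'/K)^2\rangle\) now give
\begin{equation}
\label{meansquare}
\pi^2\langle\rho_n^2\rangle=\left\langle\frac{\E(T_n'^2)}K-\frac{K'^2}{4K^2}\right\rangle=s_n-\frac n6\left\langle\frac{\Lambda K}K\right\rangle-\frac1{12}\left\langle\frac{K'^2}{K^2}\right\rangle.
\end{equation}

By the Fej\'er--Riesz theorem, \(K(t)=|g(z)|^2\) for \(z=e^{\ic t}\), where \(g(z)=\sum_{j=0}^{n-1}g_jz^j\) has no zeros in the closed unit disk. The tails \(q_l(z):=\sum_{j\geq l}g_jz^j\), \(1\leq l\leq n-1\), add up to \(zg'(z)\). Since \(|j-k|=j+k-2\min\{j,k\}\), the Cauchy--Schwarz inequality yields
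\[
-\Lambda K=2\sum_{l=1}^{n-1}|q_l|^2-2\re\big(zg'\overline g\big)\geq\frac{2|g'|^2}{n-1}-2\re\big(zg'\overline g\big).
\]
The function \(zg'/g\) is analytic in the closed disk and vanishes at the origin. Hence its real part has mean zero, and its real and imaginary parts have equal mean squares. As \(K'/K=-2\im(zg'/g)\), we obtain
\[
-\left\langle\frac{\Lambda K}K\right\rangle\geq\frac2{n-1}\left\langle\left|\frac{g'}g\right|^2\right\rangle=\frac1{n-1}\left\langle\frac{K'^2}{K^2}\right\rangle.
\]
Substituting this into \eqref{meansquare}, we arrive at
\[
\pi^2\langle\rho_n^2\rangle\geq s_n+\frac{n+1}{12(n-1)}\left\langle\frac{K'^2}{K^2}\right\rangle.
\]
So \(\pi^2\langle\rho_n^2\rangle\geq s_n\), and equality forces \(K\) to be constant, that is, \(r_1=\cdots=r_{n-1}=0\). Conversely, \eqref{meansquare} gives equality in that case.

\end{document}
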